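# The shape of the separatrix at the Y-point of a force-free pulsar magnetosphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pulsar equation near the Y-point, where the zone of closed magnetic field lines ends. The boundary of this zone, the separatrix, is the free boundary of a two-phase Bernoulli problem whose operator degenerates on the light cylinder. Its shape at the Y-point has been predicted from self-similar expansions and from computations, with conflicting conclusions. We determine the shape assuming only continuity of the flux function at the Y-point.

Suppose that the separatrix carries a return current. If the Y-point of an equatorially symmetric magnetosphere lies inside the light cylinder, it is a T-point, as predicted by Uzdensky. If the Y-point lies on the light cylinder, then, without any symmetry assumption, the separatrix has a symmetric corner of half-angle $\theta_*\approx77.3^\circ$, and the field grows like the inverse square root of the distance. This proves the prediction of Gruzinov. We also show that every solution with this corner has infinite Morse index. For a Lipschitz current function without return current, the two half-angles are $60^\circ$ and $\arctan(1/\sqrt2)$.

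*Keywords:* Free boundary; Pulsar equation; Current sheet; Singularity; Monotonicity formula.

## 1. Introduction and main results

### 1.1. The Y-point problem

The magnetosphere of a rotating neutron star contains a zone of closed field lines and two zones of open field lines [9]. In a meridional plane the three zones meet at one point, the *Y-point*. Its position controls the open flux, and hence the rate at which the star loses energy [4, 19].

Uzdensky [20] asked at which angle the separatrix reaches this point: it could form a cusp, a corner, or a "T". This is the counterpart, for pulsars, of the Stokes conjecture on the crest of the highest water wave. We answer it for all solutions that are classical away from the Y-point and have a Lipschitz current function.

### 1.2. Physical background

Let $(\varpi,z)$ be cylindrical coordinates, scaled so that the light cylinder is $\{\varpi=1\}$. A steady axisymmetric force-free field is described by a flux function $\Psi$ and a current function $I(\Psi)$. The poloidal, toroidal and electric field strengths are
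$$B_p=|\nabla\Psi|/\varpi,\qquad B_\phi=I/\varpi,\qquad E=\varpi B_p .$$
The pulsar equation [17] is
$$\operatorname{div}(a\nabla\Psi)=-b\,II'(\Psi),\qquad a=\frac{1-\varpi^2}{\varpi},\quad b=\frac1\varpi .$$

The closed zone is $\{\Psi>\Psi_0\}$, and $I=0$ there. The limit $I_0=I(\Psi_0-)$ measures the *return current* on the separatrix. It is nonzero in the numerical solutions [3, 10, 19]. Force balance requires $B^2-E^2$ to be continuous across current sheets [20].

### 1.3. Formulation as a two-phase problem

Let the Y-point be $(\varpi_Y,0)$ with $0<\varpi_Y\le1$. Put
$$u=\Psi-\Psi_0,\qquad x=(\varpi_Y-\varpi,z)=(r\cos\theta,r\sin\theta),$$
and define

- $\kappa=0$ and $H=\mathbb R^2$ if $\varpi_Y<1$;
- $\kappa=1$ and $H=\{x_1>0\}$ if $\varpi_Y=1$.

Write $D_r(p)=B_r(p)\cap H$, $D_r=D_r(0)$ and $S_r=\partial B_r\cap H$. Fix a small $R>0$. With $L=\operatorname{div}(a\nabla\,\cdot)$ and $u^\pm=\max\{\pm u,0\}$, the problem is
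$$
\begin{cases}
Lu=0&\text{in }\Omega^+=D_R\cap\{u>0\},\\
Lu=-b\,II'(\Psi_0+u)&\text{in }\Omega^-=D_R\cap\{u<0\},\\
a\left(|\nabla u^+|^2-|\nabla u^-|^2\right)=bI_0^2&\text{on the separatrix }\Gamma .
\end{cases}\tag{1.1}
$$
Throughout, $I$ is $C^1$ with bounded derivative on $(-\infty,\Psi_0)$.

**Definition 1.1.** A function $u\in C(\overline{D_R})$ with $u(0)=0$ is a *Y-solution* if the following hold.

1. Two Jordan arcs $\Gamma_1,\Gamma_2$ join $0$ to $\partial B_R$ and meet only at $0$. Without their endpoints they are embedded $C^1$ curves in $D_R$, whose union we call $\Gamma$. The set $\Omega^+$ is the region between them.
2. If $\kappa=1$, then $\overline{\Omega^+}\cap\{x_1=0\}=\{0\}$, and $u<0$ in $D_R\setminus\overline{\Omega^+}$.
3. If $\kappa=0$, then $u$ is even in $x_2$ and $\Omega^+$ contains $(0,R)\times\{0\}$. Moreover, $u=0$ on the equatorial sheet $\Sigma=(-R,0)\times\{0\}$, and $u<0$ in the rest of $D_R\setminus\overline{\Omega^+}$.
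4. The function $u$ is $C^1$ in $\Omega^\pm$. Away from $0$, its gradient extends continuously from each side to $\Gamma$, and to $\Sigma$ (if $\kappa=0$) or the light cylinder (if $\kappa=1$). Problem (1.1) holds, the equations being understood weakly.

At $0$ we assume no growth rate, energy bound, rectifiability or tangent. The arcs could a priori oscillate there, or cling to the light cylinder.

### 1.4. Variational approach

Problem (1.1) is the Euler–Lagrange system of
$$
\mathcal J(u)=\int_{D_R}\big(a|\nabla u|^2+bF(u)\big)\,dx,\qquad
F(t)=\begin{cases}I_0^2,&t>0,\\ I_0^2-I(\Psi_0+t)^2,&t<0,\end{cases}
$$
with $F(0)=0$. This is a functional of Alt–Caffarelli–Friedman type [1]. We cannot restrict attention to minimizers, as Theorem A-3 will show.

For critical points, Vărvărucă and Weiss [21, 22] analysed stagnation points of free surface flows by combining the monotonicity formula of [23] with a frequency formula. We follow their general scheme. Du and Ji [7] treated two fluids under gravity. As in their work, one phase disappears from our blow-up limits because a half-plane has no room for two nodal sectors.

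These works assume a Bernstein-type bound on the gradient. No such bound is available here, and the main difficulty is to prove the right growth rate. Near the light cylinder, $L$ behaves like the axisymmetric Laplacian in $\mathbb R^3$. An open zone that is thin around the axis has small capacity, so the vanishing of $u$ on $\Gamma$ gives no rate by itself. We overcome this in Proposition 2.7.

### 1.5. Earlier predictions and classification

Using a self-similar ansatz, Uzdensky [20] obtained a right angle when $\varpi_Y<1$ and $I_0\neq0$. For $\varpi_Y=1$, Gruzinov [10] postulated $u\sim r^{1/2}g(\theta)$ with $g$ even, and found the angle $77.3^\circ$. His simulations gave angles of at most $63^\circ$, extrapolating to about $70^\circ$.

Contopoulos, Ntotsikas and Gourgouliatos [4] reported a T-point for all positions $\varpi_Y\le1$. They noted that a T-point on the light cylinder would have infinite energy. Recent computations still lose accuracy as $\varpi_Y\to1$ [16]. We know of no rigorous result on this question.

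Table 1 lists the half-angles of the closed zone proved below.

| | $\varpi_Y<1$ | $\varpi_Y=1$ |
|---|---|---|
| Case A: $I_0\ne0$ | $90^\circ$ (Theorem A-1) | $\theta_*\approx77.3^\circ$ (Theorem A-2) |
| Case B: $I_0=0$ | $60^\circ$ (Theorem B) | $\arctan(1/\sqrt2)$ (Theorem B) |

*Table 1. Classification of Y-points.*

### 1.6. Main results and plan of the paper

Let $y$ be a nonzero even solution of
$$y''+\Big(1+\frac1{4\cos^2\theta}\Big)y=0.\tag{1.2}$$
The coefficient is at least $5/4$, so $y$ has a first positive zero $\theta_*<\pi/2$. Numerically $\theta_*\approx77.3^\circ$ [10]. Normalize $y$ by $y'(\theta_*)=-1$, and set
$$
U(x)=\begin{cases}\dfrac{|I_0|}{\sqrt2}\,r^{1/2}\,\dfrac{y(\theta)}{\sqrt{\cos\theta}},&|\theta|<\theta_*,\\[2mm] 0,&\text{otherwise.}\end{cases}
$$

**Theorem A-1** (Inside the light cylinder). *Let $u$ be a Y-solution with $I_0\ne0$ and $\varpi_Y<1$. Then*
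$$u(x)=\frac{|I_0|}{\sqrt{1-\varpi_Y^2}}\,x_1^++o(|x|)\qquad\text{as }x\to0 .$$
*Near $0$, the set $\Gamma\cup\{0\}$ is a $C^1$ curve perpendicular to the equator.*

**Theorem A-2** (On the light cylinder). *Let $u$ be a Y-solution with $I_0\neq0$ and $\varpi_Y=1$. Then:*

1. *$u(x)=U(x)+o(|x|^{1/2})$ as $x\to0$.*
2. *The arcs $\Gamma_1,\Gamma_2$ are $C^1$ up to $0$, with tangent directions $\theta=\pm\theta_*$.*
3. *In every sector $\{|\theta|\le\theta_*-\varepsilon\}$ we have $\nabla u=\nabla U+o(|x|^{-1/2})$. In particular, $B_p$ is comparable to $|x|^{-1/2}$ there.*
4. *$\int_{\Omega^+\cap B_r}(B^2+E^2)\,dx\le Cr$ for small $r$.*

**Remark 1.2.** Thus a T-point cannot occur on the light cylinder, and the energy of the tip is always finite. The symmetry of the corner is a conclusion of the theorem.

For $\xi\in C_c^\infty(D_R;\mathbb R^2)$ with flow $\Phi_t$, put
$$\mathcal Q(\xi)=\frac{d^2}{dt^2}\Big|_{t=0}\mathcal J(u\circ\Phi_t^{-1}).$$
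The *Morse index* of $u$ is the supremum of the dimensions of the spaces on which this quadratic form is negative definite.

**Theorem A-3** (Morse index). *Every Y-solution with $I_0\ne0$ and $\varpi_Y=1$ has infinite Morse index. Hence a Y-solution with a return current and finite Morse index has a T-point strictly inside the light cylinder.*

**Remark 1.3.** It was argued numerically in [4] that the preferred position of the Y-point is inside the light cylinder. Theorem A-3 gives a local variational statement in this direction. It concerns $\mathcal J$ with fixed $I$, and is not a statement about the time-dependent equations.

**Theorem B** (No return current). *Let $u$ be a Y-solution with $I_0=0$. There is $C>0$ such that*
$$u=Cr^{3/2}\cos\tfrac{3\theta}2+o(r^{3/2})\quad\text{if }\varpi_Y<1,\qquad u=C(x_1^2-2x_2^2)+o(r^2)\quad\text{if }\varpi_Y=1,$$
*where $|\theta|\le\pi$. The arcs $\Gamma_1,\Gamma_2$ are $C^1$ up to $0$, with directions $\pm\pi/3$ in the first case and $\pm\arctan(1/\sqrt2)$ in the second.*

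**Remark 1.4.** The profiles in Theorem B are classical (compare [18, 14]), and its proof is a short application of unique continuation. Non-Lipschitz current functions are not covered.

All our results are local and use only the region $\varpi\le1$. They therefore apply however $I$ is selected by matching across the light cylinder. We do not address the existence of a global magnetosphere, or the exponent proposed in [10] for the open zone.

Section 2 treats Case A and Section 3 treats Case B. Appendix A proves two technical lemmas, and Appendix B states the results we quote.

## 2. The case of a nonzero return current

In this section $u$ is a Y-solution with $I_0\neq0$. Put
$$m=x_1^\kappa,\qquad \gamma=1-\frac\kappa2 .$$
Then $a=a_0\,\alpha(x_1)\,m$, where $a_0>0$ is a constant and $\alpha$ is smooth with $\alpha(0)=1$. Let $Q=|I_0|\sqrt{b(0)/a_0}$. Thus $Q=|I_0|/\sqrt{1-\varpi_Y^2}$ if $\kappa=0$, and $Q=|I_0|/\sqrt2$ if $\kappa=1$. Constants may depend on $u$.

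### 2.1. Energy estimates and domain variations

**Lemma 2.1.** *Let $A=\tilde\alpha(x_1)m$, with $\tilde\alpha$ smooth and $\frac12\le\tilde\alpha\le2$. Let $v$ be bounded and continuous in $D_2$, with $\operatorname{div}(A\nabla v)=f\in L^\infty$ in $\{v\ne0\}$. Then*
$$\sup_{D_1}v^2+\int_{D_1}m|\nabla v|^2\le C\Big(\int_{D_2}mv^2+\|f\|_\infty^2\Big),\tag{2.1}$$
$$\int_{D_2}\big(A|\nabla v|^2\eta+Av\nabla v\cdot\nabla\eta+fv\eta\big)=0\qquad\text{for all }\eta\in C_c^\infty(B_2).\tag{2.2}$$

The proof is in Appendix A. By scaling, for small $r$,
$$\int_{D_r}a|\nabla u|^2\le C\Big(r^\kappa\sup_{D_{2r}}u^2+r^{4-\kappa}\Big).\tag{2.3}$$

**Lemma 2.2.** *If $\kappa=0$, then $|u(x)|\le C|x|$.*

*Proof.* The function $u^-$ vanishes on $\{x_2=0\}$ and satisfies $Lu^-\ge-C$. Comparison in a half-disc gives $u^-\le C|x_2|$ in $B_{R/2}$.

Let $p\in\Omega^+$ be close to $0$, and let $d=\operatorname{dist}(p,\partial\Omega^+)$. Suppose first that $d\le|p|/2$. Then $B_d(p)$ touches $\Gamma$ at a point $q\ne0$. Harnack's inequality and Hopf's barrier give
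$$|\nabla u^+(q)|\ge c\,u(p)/d .$$
Next, $u^-=0$ in $B_d(p)$ and $u^-\le C|p|$ in $B_{2d}(p)$. Comparison in the annulus between them gives $|\nabla u^-(q)|\le C|p|/d$. The jump condition in (1.1) now yields $u(p)\le C|p|$.

If $d>|p|/2$, move $p$ along the circle $\{|x|=|p|\}$ until its distance to $\partial\Omega^+$ first equals $|p|/2$. This happens because the circle meets $\Gamma$. Harnack's inequality along this arc completes the proof. ∎

Call a compactly supported $C^1$ field $\xi$ *admissible* if either $\kappa=0$, or $\kappa=1$ and $\xi_1=0$ on $\{x_1=0\}$. Such a field satisfies $|\xi\cdot\nabla m|\le Cm$.

**Lemma 2.3.** *Put $e=a|\nabla u|^2+bF(u)$. For every admissible $\xi$ supported in $B_R$,*
$$\int_{D_R}\Big(e\operatorname{div}\xi-2a\nabla u\cdot D\xi\,\nabla u+\xi\cdot\big(|\nabla u|^2\nabla a+F(u)\nabla b\big)\Big)=0.\tag{2.4}$$

*Proof.* In each phase, the tensor $T=e\,\mathrm{Id}-2a\nabla u\otimes\nabla u$ satisfies
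$$\operatorname{div}T=|\nabla u|^2\nabla a+F(u)\nabla b .$$
On $\Gamma$ and $\Sigma$, with unit normal $n$, we have $Tn=(bF-a|\nabla u|^2)n$. The two one-sided values agree, by (1.1) on $\Gamma$ and by evenness on $\Sigma$. On the light cylinder, $Tn\cdot\xi=0$. The divergence theorem therefore gives (2.4) when $\xi$ vanishes near $0$.

Cutting off a general $\xi$ in $B_\varepsilon$ produces an error of at most $C\varepsilon^{-1}\int_{D_\varepsilon}(a|\nabla u|^2+1)$. By (2.3) this tends to zero. Here we use Lemma 2.2 if $\kappa=0$, and the continuity of $u$ at $0$ if $\kappa=1$. ∎

### 2.2. Model solutions and the frequency formula

A *model solution* is a pair $(v,P)$ with the following properties. The function $v$ is continuous in $H$, bounded on bounded sets, and solves $\operatorname{div}(m\nabla v)=0$ in $\{v\ne0\}$. The function $P$ belongs to $L^\infty(H)$. For every admissible $\xi$,
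$$\int_H\Big((m|\nabla v|^2+P)\operatorname{div}\xi-2m\nabla v\cdot D\xi\,\nabla v+|\nabla v|^2\,\xi\cdot\nabla m\Big)=0.\tag{2.5}$$

**Lemma 2.4** (Compactness). *Let $r_k\to0$ and $M_k\ge1$. Let $p_k=0$ if $\kappa=0$, and $p_k\in\{0\}\times[-\frac34R,\frac34R]$ if $\kappa=1$. Suppose that the functions*
$$v_k(x)=\frac{u(p_k+r_kx)}{M_kr_k^\gamma}$$
*are uniformly bounded on bounded sets. Then there is a model solution $(v,P)$ such that, along a subsequence:*

- *$v_k\to v$ locally uniformly in $H$;*
- *$\nabla v_k\to\nabla v$ in $L^2(D_t,m\,dx)$ for every $t$;*
- *$Q^2M_k^{-2}\chi_{\{v_k>0\}}\to P$ weakly-$*$.*

*The first two conclusions also hold, with $P=0$, for any sequence of model solutions $(v_k,0)$ that is uniformly bounded on bounded sets.*

The proof is in Appendix A. When $\kappa=1$, we do not claim uniform convergence up to $\partial H$.

**Lemma 2.5.** *Let $(v,P)$ be a model solution with $v=r^dg(\theta)$ and $d>0$.*

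1. *$P$ is constant in each open sector where $v$ has no zeros, and in each open sector where $v\equiv0$. Suppose a ray in $H$ separates a sector of the first kind, with $P=P_1$, from one of the second kind, with $P=P_0$. Then the one-sided gradient on the ray satisfies*
$$0<m|\nabla v|^2=P_1-P_0.\tag{2.6}$$
2. *If $\kappa=1$, $d<1$ and $v\not\equiv0$, then $\{v\ne0\}$ is a single sector, different from $H$. If this sector reaches $\theta=\pm\pi/2$, then $g$ has a nonzero limit there.*

*Proof.* (1) In either kind of sector $v$ is a smooth solution, so (2.5) reduces to $\nabla P=0$. Where $g\neq0$, it solves a regular linear ODE of second order. Hence it is smooth up to the ray, with $g'\ne0$ there. Integrating (2.5) by parts on both sides of the ray gives (2.6).

(2) On a component $(\theta_1,\theta_2)$ of $\{g\neq0\}$,
$$(\cos\theta\,g')'+d(d+1)\cos\theta\,g=0.\tag{2.7}$$
A nontrivial solution of this Legendre equation that is bounded at a pole is smooth and nonzero there.

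Suppose that $0\le\theta_1<\theta_2\le\pi/2$ and, say, $g>0$. Multiplying (2.7) by $\sin\theta$ gives
$$0<\big(2-d(d+1)\big)\int_{\theta_1}^{\theta_2}g\sin\theta\cos\theta\,d\theta=\Big[\cos\theta\,(g'\sin\theta-g\cos\theta)\Big]_{\theta_1}^{\theta_2}\le0 .$$
This is absurd, and components in $[-\pi/2,0]$ are excluded in the same way. So every component contains $0$, and there is only one. It is not all of $(-\pi/2,\pi/2)$, since integrating (2.7) would then give $\int g\cos\theta\,d\theta=0$. ∎

**Lemma 2.6** (Liouville theorem). *Let $\kappa=1$. If $(v,0)$ is a model solution with $|v|\le C(1+|x|)^{1/2}$, then $v$ is constant.*

*Proof.* Put
$$\mathcal E(r)=r^{-1}\int_{D_r}m|\nabla v|^2,\qquad J(r)=r^{-2}\int_{S_r}mv^2 .$$
Take $\xi=\eta x$ in (2.5), and let radial cutoffs $\eta$ tend to $\chi_{B_r}$ there and in (2.2). For almost every $r$ we obtain
$$\mathcal E=\frac1r\int_{S_r}mv\,\partial_rv,\qquad \mathcal E'=\frac2r\int_{S_r}m(\partial_rv)^2,\qquad J'=\frac{2\mathcal E}{r}.$$

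We may assume $v\not\equiv0$, so that $J>0$ for large $r$. By the Cauchy–Schwarz inequality, Almgren's frequency $N=\mathcal E/J$ is nondecreasing. Since $(\log J)'=2N/r$, the growth assumption gives $d:=N(\infty)\le\frac12$. If $d=0$, then $v$ is constant.

Suppose that $d>0$. We have $J(tr)/J(t)\le\max\{1,r^{2d}\}$ for large $t$. By (2.1), the functions $v(tx)/\sqrt{J(t)}$ are therefore uniformly bounded on bounded sets as $t\to\infty$. By Lemma 2.4, a subsequence converges to a model solution $(\tilde v,0)$ with $J(r)=r^{2d}$ and $N\equiv d$. Equality in the Cauchy–Schwarz inequality shows that $\tilde v$ is homogeneous of degree $d$. Lemma 2.5(2) provides a ray on which (2.6) holds. This is impossible because $P\equiv0$. ∎

### 2.3. Growth at the light cylinder

Deriving a uniform bound from a Liouville theorem by blow-up is a familiar device; see [15]. Here equicontinuity is missing at the axis, so the limit may be a nonzero constant. We maximize over a family of half-discs for which this outcome contradicts maximality.

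**Proposition 2.7.** *Let $\kappa=1$. If $p\in\partial H$ and $D_\rho(p)$ meets $\Gamma\cap B_{R/2}$, then*
$$\sup_{D_\rho(p)\cap D_R}|u|\le C\rho^{1/2}.$$
*Consequently,*
$$|u(x)|\le C|x|^{1/2}\ \text{ in }D_R,\qquad u^+(x)\le Cx_1^{1/2}\ \text{ in }D_{R/4}.\tag{2.8}$$

*Proof.* For small $\delta>0$, let $\mathcal F_\delta$ be the family of half-discs $D_\rho(p)$, $p\in\partial H$, that meet the set
$$\Gamma_\delta=\Gamma\cap\{\delta\le|x|\le R/2\}.$$
This set is compact in $H$, so the radii in $\mathcal F_\delta$ are bounded below. Hence
$$K_\delta=\sup_{\mathcal F_\delta}\ \rho^{-1/2}\sup_{D_\rho(p)\cap D_R}|u|<\infty .$$
We must show that $K_\delta$ stays bounded as $\delta\to0$.

Suppose that $M_k=K_{\delta_k}\to\infty$. Choose $D_{r_k}(p_k)\in\mathcal F_{\delta_k}$ attaining at least half of the supremum. Since $u$ is bounded, $r_k\to0$. The family is closed under enlarging the radius, so the functions $v_k$ of Lemma 2.4 satisfy
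$$\sup_{D_1}|v_k|\ge\tfrac12,\qquad \sup_{D_t}|v_k|\le t^{1/2}\quad\text{for each }t\ge1\text{ and large }k .$$
By Lemmas 2.4 and 2.6, a subsequence converges to a constant $c_0$. By (2.1), $c_0\neq0$.

Choose $q_k\in D_1$ with $p_k+r_kq_k\in\Gamma_{\delta_k}$, and assume $q_k\to q$. Since $v_k(q_k)=0$ and $c_0\ne0$, the point $q$ lies on $\partial H$. Therefore, for each $\varepsilon>0$, the half-disc $D_{\varepsilon r_k}(p_k+r_kq)$ belongs to $\mathcal F_{\delta_k}$ for large $k$. It follows that $|v_k|\le\varepsilon^{1/2}$ in $D_\varepsilon(q)$. Thus $|c_0|\le\varepsilon^{1/2}$ for all $\varepsilon$, a contradiction.

The first bound in (2.8) is the case $p=0$. It gives the second when $x_2=0$. If $x\in\Omega^+\cap D_{R/4}$ and $x_2\ne0$, the segment from $x$ to $p=(0,x_2)$ meets $\Gamma$, and we take $\rho=2x_1$. ∎

By Lemma 2.2, (2.8) and (2.3), for both values of $\kappa$ we now have
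$$|u|\le C|x|^\gamma,\qquad \int_{D_r}a|\nabla u|^2\le Cr^2.\tag{2.9}$$

### 2.4. Monotonicity formula

Define
$$W(r)=r^{-2}\int_{D_r}e\,dx-\gamma r^{-3}\int_{S_r}au^2\,d\mathcal H^1 .$$

**Proposition 2.8.** *For almost every small $r$,*
$$W'(r)=2r^{-2}\int_{S_r}a\Big(\partial_ru-\frac{\gamma u}r\Big)^2+O(r^{\gamma-1}).$$
*The limit $W(0+)$ exists and is finite, and $|x|^{-4}a\,(x\cdot\nabla u-\gamma u)^2$ is integrable near $0$.*

*Proof.* We have $x\cdot\nabla a=(\kappa+O(r))a$ and $2-\kappa=2\gamma$. Letting $\xi\to x\chi_{B_r}$ in (2.4) and using (2.9), we obtain
$$r\int_{S_r}e-2\int_{D_r}e=2r\int_{S_r}a(\partial_ru)^2-2\gamma\int_{D_r}a|\nabla u|^2+O(r^3).$$
By (2.2),
$$\int_{D_r}a|\nabla u|^2=\int_{S_r}au\,\partial_ru+O(r^{2+\gamma}).$$
Direct differentiation gives
$$\frac d{dr}\Big(r^{-3}\int_{S_r}au^2\Big)=2r^{-3}\int_{S_r}au\Big(\partial_ru-\frac{\gamma u}r\Big)+O(1).$$
These three identities give the formula. The remaining claims follow because $W$ is bounded and locally absolutely continuous, and $r^{\gamma-1}$ is integrable. ∎

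Let $r_k\to0$ and $u_k(x)=u(r_kx)/r_k^\gamma$. By (2.9) and Lemma 2.4, a subsequence converges to a model solution $(u_0,Q^2\chi_0)$, where $\chi_0$ is the weak-$*$ limit of $\chi_k=\chi_{\{u_k>0\}}$. We call $(u_0,\chi_0)$ a *blow-up limit*.

The integral in Proposition 2.8 is scale invariant to leading order, so $u_0$ is homogeneous of degree $\gamma$. By (2.2), $\int_{D_1}m|\nabla u_0|^2=\gamma\int_{S_1}mu_0^2$. Hence the *density*
$$\int_{D_1}\chi_0\,dx=\frac{W(0+)}{a_0Q^2}\tag{2.10}$$
does not depend on the sequence.

### 2.5. Blow-up limits and their densities

**Lemma 2.9.** *Let $(u_0,\chi_0)$ be a blow-up limit and $H'=H\setminus\{0\}$.*

1. *The limit points in $H'$ of the sets $\Gamma/r_k$ are exactly the points of $H'\cap\partial\{u_0>0\}$.*
2. *On each component of $H'\setminus\partial\{u_0>0\}$, the function $\chi_0$ is identically $0$ or identically $1$. On compact subsets of such a component, $\chi_k=\chi_0$ for large $k$.*

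*Proof.* Let $q\in\Gamma\cap B_{R/2}$. Let $\rho\le|q|/2$ if $\kappa=0$, and $\rho\le q_1/2$ if $\kappa=1$. Take a standard cutoff $\eta\ge0$ supported in $B_\rho(q)$ and equal to $1$ in $B_{\rho/2}(q)$.

By (1.1), $a|\nabla u^+|\ge|I_0|\sqrt{ab}$ on $\Gamma$. The set $\Gamma\cap B_{\rho/2}(q)$ has length at least $\rho/2$. Thus
$$c\rho\sqrt{m(q)}\le\int_\Gamma a|\nabla u^+|\eta=\int u^+L\eta\le Cm(q)\sup_{B_\rho(q)}u^+,$$
that is,
$$\sup_{B_\rho(q)}u^+\ge\frac{c\rho}{\sqrt{m(q)}}.\tag{2.11}$$
This estimate is invariant under the blow-up scaling. So $u_0$ vanishes at every limit point of $\Gamma/r_k$ in $H'$, and takes positive values arbitrarily close to it.

Conversely, suppose that a disc in $H'$ centred on $\partial\{u_0>0\}$ misses $\Gamma/r_k$ along a subsequence. It contains points where $u_k>0$, so it lies in $\Omega^+/r_k$. Then $u_0$ is a nontrivial nonnegative solution in the disc that vanishes at the centre. This contradicts the strong maximum principle, and (1) follows.

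For (2), note that $\chi_k$ is constant on any connected subset of $H'$ that misses $\Gamma/r_k$. ∎

**Proposition 2.10.** *Every blow-up limit is of one of the following types, and all blow-up limits of $u$ have the same type.*

| $\kappa$ | Type | $u_0$ | $\chi_0$ | Density |
|---|---|---|---|---|
| 0 | T-point | $Qx_1^+$ | $\chi_{\{x_1>0\}}$ | $\pi/2$ |
| 0 | slit | $\beta\lvert x_2\rvert$, $\beta>0$ | $1$ | $\pi$ |
| 1 | corner | $U$ | $\chi_{\{U>0\}}$ | $\theta_*$ |
| 1 | flat | $0$ | $1$ | $\pi/2$ |
| 1 | cusp | $0$ | $0$ | $0$ |

*Proof.* **The case $\kappa=0$.** The components of $\{u_0\ne0\}$ are half-planes on which $u_0$ is linear. Since $\Gamma/r_k$ meets the unit circle, Lemma 2.9 gives $u_0^+\not\equiv0$. The function $u_0$ is even in $x_2$ and vanishes on the negative $x_1$-axis. So $\{u_0>0\}$ is either $\{x_2\ne0\}$ or $\{x_1>0\}$.

The first alternative is the slit. In the second, $u_0\equiv0$ in $\{x_1<0\}$. Then (2.6) and Lemma 2.9 give $\chi_0=0$ there, and $u_0=Qx_1^+$.

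**The case $\kappa=1$.** If $u_0\equiv0$, Lemma 2.9 gives the last two types. Otherwise, by Lemma 2.5, $\{u_0\neq0\}$ is one sector $\{\theta_1<\theta<\theta_2\}$ with at least one edge in $H$. By (2.6), $\chi_0\neq0$ in this sector, so $u_0>0$ there. By (2.8), $u_0\le Cx_1^{1/2}$, so Lemma 2.5(2) shows that both edges lie in $H$. Using (2.6) again, $\chi_0=0$ outside the sector and $x_1|\nabla u_0|^2=Q^2$ on both edges.

Write $u_0=Qr^{1/2}Y(\theta)/\sqrt{\cos\theta}$. Then $Y$ solves (1.2), and
$$Y(\theta_1)=Y(\theta_2)=0,\qquad Y'(\theta_1)=1,\qquad Y'(\theta_2)=-1 .$$
We claim that $\mu=(\theta_1+\theta_2)/2$ is zero. If not, we may assume $\mu>0$. Put $\tilde Y(\theta)=Y(2\mu-\theta)$. On $(\mu,\theta_2)$ we have $|2\mu-\theta|<\theta$, and so
$$(Y'\tilde Y-Y\tilde Y')'=\tfrac14\big(\sec^2(2\mu-\theta)-\sec^2\theta\big)Y\tilde Y<0 .$$
This Wronskian vanishes at $\theta_2$, so $Y/\tilde Y$ is strictly increasing on $[\mu,\theta_2)$. But the ratio equals $1$ at $\mu$ and tends to $1$ at $\theta_2$. This proves the claim.

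Now $Y(\theta)$ and $Y(-\theta)$ have the same Cauchy data at $\theta_2$. Hence $Y$ is even, $\theta_2=\theta_*$, and $u_0=U$.

For fixed $\kappa$ the listed densities are distinct, so (2.10) determines the type. ∎

We record a consequence of Lemma 2.9 and Proposition 2.10. As $x\to0$ on $\Gamma$, the direction $x/|x|$ can accumulate only at the rays of $\partial\{u_0>0\}$ or, if $\kappa=1$, at $(0,\pm1)$. This is a finite set, independent of the blow-up limit. The cluster set of $x/|x|$ along an arc is connected. Therefore:

> **(D)** Each of $\Gamma_1,\Gamma_2$ has a limiting direction at $0$. Every ray of $\partial\{u_0>0\}$ in $H$ is the limiting direction of one of them.

### 2.6. Degenerate Y-points

**Proposition 2.11.** *The slit, flat and cusp types do not occur.*

*Proof.* **Step 1: the slit.** By (D), the two arcs would have the limiting directions $(1,0)$ and $(-1,0)$. This is impossible, because they are mirror images in the $x_1$-axis.

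**Step 2: the flat type.** Put
$$\ell=1+\tfrac1{10}\log\cos\theta,\qquad \varphi=r^{1/4}\ell^2\quad\text{in the sector }G=\{\ell>0\}.$$
By Lemma 2.9(2), $\overline{G\cap B_{r_0}}\setminus\{0\}\subset\Omega^+$ for small $r_0$. A computation gives
$$\operatorname{div}(x_1\nabla\varphi)=x_1r^{-7/4}\Big(\tfrac5{16}\ell^2-\tfrac15\ell+\tfrac1{50}\tan^2\theta\Big).$$
If $\tan^2\theta\ge2$, the bracket is at least $\frac1{25}-\frac4{125}>0$. If $\tan^2\theta\le2$, then $\ell>\frac9{10}$, and the bracket again has a positive lower bound. Since $|\nabla\varphi|\le Cr^{-3/4}$ in $G$, we obtain
$$L\varphi\ge x_1r^{-7/4}(c-Cr)>0\quad\text{in }G\cap B_{r_0}$$
after decreasing $r_0$. For small $c'>0$ we have $u\ge c'\varphi$ on the boundary of this set, and hence inside it. Thus $u(r,0)\ge c'r^{1/4}$, which contradicts (2.8).

**Step 3: the cusp.** Let $0<\varepsilon<1$. By Lemma 2.9(2), there is $r_0\le R/4$ with $\Omega^+\cap B_{r_0}\subset\{x_1<\varepsilon|x_2|\}$. For $0<t\le r_0/2$ define the width
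$$h(t)=\sup\{x_1:\ x\in\Omega^+\cap B_{r_0},\ |x_2|\le t\}\in(0,\varepsilon t].$$
We claim that there is $\Lambda\ge1$, independent of $\varepsilon$, such that
$$h\big(t+\Lambda h(t)\big)>2h(t)\qquad\text{whenever }t+\Lambda h(t)\le r_0/2.\tag{2.12}$$

Write $h=h(t)$. Take a point in the definition of $h(t)$ with $x_1>h/2$, and increase $x_1$ until the point leaves $\Omega^+$. This gives $q\in\Gamma$ with $|q_2|\le t$ and $h/2<q_1\le h$. By (2.11),
$$\sup_{B_{h/4}(q)}u^+\ge c_1\sqrt h .$$

Suppose that (2.12) fails. Then $x_1\le2h$ in the set
$$O=\Omega^+\cap B_{r_0}\cap\{|x_2-q_2|<\Lambda h\},$$
and (2.8) gives $u\le C_1\sqrt h$ in $O$. The function
$$\psi=C_1\sqrt h\ \frac{(x_2-q_2)^2+4h^2-x_1^2}{\Lambda^2h^2}$$
is harmonic, so $L\psi=\partial_1a\,\partial_1\psi<0$ in $O$. Moreover $\psi\ge u$ on $\partial O$. Hence $u\le\psi$ in $O$, and $u^+\le5C_1\Lambda^{-2}\sqrt h$ in $B_{h/4}(q)$. This is a contradiction once $\Lambda^2>5C_1/c_1$. The claim is proved.

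Now fix $\varepsilon<1/(3\Lambda)$ and $t_0<r_0/6$, and define $t_{j+1}=t_j+\Lambda h(t_j)$. Suppose that $t_j<3t_0$ and that $h$ has at least doubled at each earlier step. Then
$$t_{j+1}=t_0+\Lambda\sum_{i\le j}h(t_i)\le t_0+2\Lambda h(t_j)\le t_0+6\Lambda\varepsilon t_0<3t_0 .$$
So (2.12) applies again. By induction $2^jh(t_0)\le h(t_j)\le3\varepsilon t_0$ for all $j$, which is absurd. ∎

### 2.7. Proof of Theorems A-1 and A-2

By Propositions 2.10 and 2.11, the blow-up limit is unique. Hence $u_r(x)=u(rx)/r^\gamma$ converges, as $r\to0$, to $Qx_1^+$ if $\kappa=0$ and to $U$ if $\kappa=1$.

The convergence is locally uniform in $H$. For $\kappa=1$ it is also uniform near $(0,\pm1)$, by (2.1) and the fact that $U$ vanishes there. This proves both expansions of $u$. Interior estimates give Theorem A-2(3).

By (D), the arcs have the limiting directions $\pm\pi/2$ if $\kappa=0$, and $\pm\theta_*$ if $\kappa=1$. In the latter case $x_1\ge c|x|$ in $\Omega^+$ near $0$. Summing (2.9) over dyadic annuli then gives $\int_{\Omega^+\cap B_r}|\nabla u|^2\le Cr$, which is Theorem A-2(4).

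It remains to show that the tangents converge. Let $\omega$ be one of the two limiting unit vectors. Fix $\rho>0$ such that $\overline{B_{8\rho}(\omega)}\subset H\setminus\{x_2=0\}$. All bounds below are uniform for small $r$.

**Step 1: a Lipschitz bound.** Put $w=\sqrt{\alpha(rx_1)m}\;u_r$. In $B_{8\rho}(\omega)$ this function is bounded in $H^1$. In each phase it satisfies $\Delta w=f_r$ with $f_r$ bounded, so $\Delta w^\pm\ge-C$.

Apply (Q1) of Appendix B at a point of $(\Gamma/r)\cap B_{4\rho}(\omega)$, and let the radius tend to zero. This gives $|\nabla w^+||\nabla w^-|\le C$ at that point. By the jump condition, both one-sided gradients are bounded there.

Let $w_1$ be the Newtonian potential of $f_r\chi_{B_{8\rho}(\omega)}$; its gradient is bounded. For a large constant $K$, the function $(|\nabla(w-w_1)|-K)^+$ vanishes near $(\Gamma/r)\cap B_{4\rho}(\omega)$. It is therefore subharmonic in $B_{4\rho}(\omega)$. The mean value inequality gives $|\nabla u_r|\le C$ in $B_{2\rho}(\omega)$.

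**Step 2: flatness.** Put $\hat u=\sqrt{1-\varpi^2}\,u/|I_0|$ and $\hat w(x)=\hat u(rx)/r$. By Step 1, $\hat w$ is uniformly Lipschitz in $B_\rho(\omega)$. Its Laplacian is uniformly bounded, and continuous in each phase. On $\Gamma/r$,
$$|\nabla\hat w^+|^2-|\nabla\hat w^-|^2=1 .$$
Since $\hat w$ is $C^1$ up to this curve from both sides, it is a viscosity solution. By Lemma 2.9, the flatness hypothesis of (Q2) holds for small $r$.

Thus $(\Gamma/r)\cap B_{\rho/2}(\omega)$ is a graph with uniformly bounded $C^{1,\sigma}$ norm. These graphs converge uniformly to the ray through $\omega$, and so they converge in $C^1$. Hence the tangent line of the corresponding arc tends to $\mathbb R\omega$ at $0$. Both theorems are proved. ∎

### 2.8. The Morse index: proof of Theorem A-3

**Step 1: reduction to $U$.** A change of variables gives
$$\mathcal J(u\circ\Phi_t^{-1})=\int\Big(a(\Phi_t)\,\big|\nabla u\,(D\Phi_t)^{-1}\big|^2+b(\Phi_t)F(u)\Big)\det D\Phi_t\,dx .$$
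So the integrand of $\mathcal Q(\xi)$ is linear in $\nabla u\otimes\nabla u$ and $F(u)$, and is a local quadratic expression in $\xi$.

For $\xi\in C_c^\infty(H;\mathbb R^2)$ put $\xi_r(x)=r\xi(x/r)$. The convergence in Lemma 2.4 gives
$$\frac{\mathcal Q(\xi_r)}{a_0r^2}\to\mathcal Q_0(\xi)\qquad\text{as }r\to0 .$$
Here $\mathcal Q_0$ is the corresponding second variation of $\int(x_1|\nabla v|^2+Q^2\chi_{\{v>0\}})$ at $v=U$.

It suffices to find one $\xi$ with $\mathcal Q_0(\xi)<0$. Indeed, if $r_j\to0$ fast enough, the fields $\xi_{r_j}$ have disjoint supports, and $\mathcal Q$ is negative definite on their span.

**Step 2: computation of $\mathcal Q_0$.** Let $G=\{|\theta|<\theta_*\}$, with outer normal $n$. Put $U_t=U\circ\Phi_t^{-1}$, and let $j(t)$ be its energy in a large half-disc. Since $\partial_tU_t=-\xi\cdot\nabla U_t$,
$$j'(t)=-2\int_{\Phi_t(G)}\partial_tU_t\,\operatorname{div}(x_1\nabla U_t)+\int_{\Phi_t(\partial G)}\big(Q^2-x_1|\nabla U_t|^2\big)\,\xi\cdot n .$$
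At $t=0$, both $\operatorname{div}(x_1\nabla U_t)$ and $Q^2-x_1|\nabla U_t|^2$ vanish on the respective sets. With $\phi=-\xi\cdot\nabla U$, it follows that
$$j''(0)=-2\int_G\phi\operatorname{div}(x_1\nabla\phi)-\int_{\partial G}\Big(2x_1\nabla U\cdot\nabla\phi+(\xi\cdot n)\,\partial_n(x_1|\nabla U|^2)\Big)\xi\cdot n .$$
On $\partial G$ we have $(\xi\cdot n)\nabla U=-\phi\,n$. Integration by parts therefore gives
$$\mathcal Q_0(\xi)=2\int_Gx_1|\nabla\phi|^2-\int_{\partial G}(\xi\cdot n)^2\,\partial_n(x_1|\nabla U|^2).$$

Put $Z=\sqrt{x_1}\,U=Qr\,y(\theta)$. Then
$$x_1|\nabla U|^2=Q^2(y^2+y'^2)-\frac{Z\,\partial_1Z}{x_1}+\frac{Z^2}{4x_1^2}.$$
On $\partial G$ we have $y=y''=0$ and $\nabla Z=-Qn$. Hence $\partial_n(x_1|\nabla U|^2)=-Q^2n_1/x_1$.

Next put $\zeta=\sqrt{x_1}\,\phi$, so that $\zeta=Q\,\xi\cdot n$ on $\partial G$. Another integration by parts gives
$$\int_Gx_1|\nabla\phi|^2=\int_G\Big(|\nabla\zeta|^2-\frac{\zeta^2}{4x_1^2}\Big)-\int_{\partial G}\frac{\zeta^2n_1}{2x_1}.$$
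The boundary terms cancel, and we arrive at
$$\mathcal Q_0(\xi)=2\int_G\Big(|\nabla\zeta|^2-\frac{\zeta^2}{4x_1^2}\Big)dx .$$

**Step 3: a negative direction.** The gradient of $U|_G$ does not vanish on $\overline G\setminus\{0\}$. So every smooth $\zeta$ with compact support in this set arises from some $\xi$: extend $-\phi\nabla U/|\nabla U|^2$ smoothly, with compact support in $H$. For $\zeta=\eta(\log r)$ with $\eta\in C_c^\infty(\mathbb R)$,
$$\mathcal Q_0(\xi)=\int_{\mathbb R}\big(4\theta_*\,\eta'^2-\tan\theta_*\ \eta^2\big)\,ds .$$
This is negative when $\eta$ is a sufficiently wide dilation of a fixed nonzero function. The last assertion of the theorem follows from Theorem A-1. ∎

## 3. The case of zero return current

*Proof of Theorem B.* On $\Gamma$, the two one-sided gradients of $u$ have equal length. Both are nonnegative multiples of the normal pointing into $\Omega^+$. So $u$ is $C^1$ across $\Gamma$. Since $|II'(\Psi_0+u)|\le C|u|$, we have
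$$Lu=c(x)u,\qquad c\in L^\infty,$$
weakly in $D_R\setminus\{0\}$, with $\Sigma$ removed if $\kappa=0$.

**The case $\kappa=0$.** Identify $x$ with $x_1+ix_2$. Put $V(\tau)=u(\tau^2)$ for $\operatorname{Re}\tau\ge0$, and extend it by $V(-\bar\tau)=-V(\tau)$. The coefficient $\tilde a(\tau)=a(\tau^2)$ is smooth, positive, and invariant under this reflection. Thus
$$\operatorname{div}(\tilde a\nabla V)=\tilde cV,\qquad\tilde c\in L^\infty,$$
in a punctured disc. Since $V$ is bounded, the equation holds across $0$.

By (Q3), $V=\operatorname{Re}(C\tau^n)+o(|\tau|^n)$ with $C\ne0$, and the gradient has the corresponding expansion. So the zero set of $V$ near $0$ consists of $2n$ arcs that are $C^1$ up to $0$. By construction there are six such arcs: two from each of $\Gamma_1,\Gamma_2,\Sigma$. Hence $n=3$. Evenness in $x_2$ and positivity on the positive axis give $C>0$. This is the first assertion.

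**The case $\kappa=1$.** Rotate $H$ about the $x_2$-axis, and regard $w=\sqrt\alpha\,u$ as a function on a ball in $\mathbb R^3$. Off the axis it satisfies $\Delta w=Vw$ with $|V|\le C/x_1$.

By Lemma 2.1, $w\in H^1\cap L^\infty$ near $0$. The axis has zero capacity, so the equation holds across it. Moreover $V\in L^s$ for all $s<2$. By (Q4), $w$ has a nonzero leading homogeneous harmonic polynomial. This polynomial is axisymmetric, so
$$u=Cr^nP_n(\sin\theta)+o(r^n),\qquad C\ne0,$$
where $P_n$ is the Legendre polynomial.

By interior estimates, $u(rx)/r^n$ also converges in $C^1_{\rm loc}(H)$. The polynomial $P_n$ has $n$ simple zeros in $(-1,1)$ and does not vanish at $\pm1$. Hence the zero set of $u$ near $0$ consists of exactly $n$ arcs, each $C^1$ up to $0$. Therefore $n=2$. Since $u>0$ between the arcs, its leading term is a positive multiple of $x_1^2-2x_2^2$. ∎

## Appendix A. Energy estimates and compactness

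*Proof of Lemma 2.1.* If $\kappa=1$, choose logarithmic cutoffs $\zeta_j(x_1)\in[0,1]$ that vanish near $x_1=0$, tend to $1$, and satisfy $\int_{D_2}m|\nabla\zeta_j|^2\to0$. If $\kappa=0$, put $\zeta_j=1$.

Test the equation with $(v^\pm-\varepsilon)^+\eta^2\zeta_j^2$, which has compact support in $\{v\neq0\}$. Letting $j\to\infty$ and then $\varepsilon\to0$ gives Caccioppoli's inequality, and hence the gradient bound in (2.1). The test functions $(v^\pm-\varepsilon)^+\eta\zeta_j$ then give (2.2).

The test functions $\min\{1,(v^\pm-\varepsilon)^+/\varepsilon\}\eta\zeta_j$, with $\eta\geq 0$, give
$$\operatorname{div}(A\nabla|v|)\ge-\|f\|_\infty$$
weakly, with no restriction on $\eta$ at $\partial H$. If $\kappa=1$, rotation about the axis turns this into
$$\operatorname{div}(\tilde\alpha\nabla|v|)\ge-\|f\|_\infty/x_1$$
in a ball of $\mathbb R^3$. The right-hand side lies in $L^s$ for $\frac32<s<2$. In both cases, the local maximum principle [8, Theorem 8.17] gives the supremum bound. ∎

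*Proof of Lemma 2.4.* Put $A_k=\alpha(r_kx_1)m$. Then
$$\operatorname{div}(A_k\nabla v_k)=O(r_k^\gamma)\quad\text{in }\{v_k\neq0\}.$$
By Lemma 2.1, the weighted energies are locally bounded. The rescaled form of (2.4) is (2.5) with $m$ replaced by $A_k$ and $P$ replaced by
$$P_k=\frac{(bF(u))(p_k+r_kx)}{a_0M_k^2}=Q^2M_k^{-2}\chi_{\{v_k>0\}}+o(1),$$
up to an error $O(r_k)\int|\xi|$.

To obtain equicontinuity in $H$ we use the Hopf differential; see [5] for its use with stationary Bernoulli solutions. Put $\Theta_k=A_k(\partial_1v_k-i\partial_2v_k)^2$. The rescaled identity says that
$$\bar\partial\Theta_k=\partial P_k+g_k\quad\text{in }H,$$
where $\Theta_k$ and $g_k$ are bounded in $L^1_{\rm loc}(H)$. Locally, $\Theta_k$ is therefore the sum of the Beurling transform of a bounded function, the Cauchy transform of an $L^1$ function, and a holomorphic function. Each term is bounded in $L^{3/2}_{\rm loc}$. So $\nabla v_k$ is bounded in $L^3_{\rm loc}(H)$. By Morrey's inequality, a subsequence converges locally uniformly in $H$ to a function $v$.

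The limit solves $\operatorname{div}(m\nabla v)=0$ in $\{v\ne0\}$. By dominated convergence, $v_k\to v$ in $L^2(D_t,m\,dx)$, and the gradients converge weakly. Applying (2.2) to $v_k$ and to $v$, we get
$$\int A_k|\nabla v_k|^2\eta\ \to\ -\int mv\nabla v\cdot\nabla\eta=\int m|\nabla v|^2\eta\qquad\text{for }\eta\in C_c^\infty(\mathbb R^2).$$
Thus the gradients converge strongly, and (2.5) follows by passing to the limit. For sequences of model solutions the proof is the same, with $A_k=m$ and $P_k=0$. ∎

## Appendix B. Quoted results

**(Q1)** ([2, Theorem 1.3].) Let $w_\pm\ge0$ be continuous $H^1$ functions in $B_1\subset\mathbb R^2$, with $\Delta w_\pm\ge-1$, $w_+w_-=0$ and $w_\pm(0)=0$. Then, for $0<t\le1$,
$$t^{-4}\int_{B_t}|\nabla w_+|^2\int_{B_t}|\nabla w_-|^2\le C\Big(1+\int_{B_1}|\nabla w_+|^2+\int_{B_1}|\nabla w_-|^2\Big)^2 .$$

**(Q2)** ([6, Theorem 1.1], with the estimate given by its proof.) Let $w$ be a Lipschitz viscosity solution in $B_1$ of $\Delta w=f$ in each phase, with $(w_\nu^+)^2-(w_\nu^-)^2=1$ on $\partial\{w>0\}$. Let $f$ be bounded, and continuous in each phase. There is $\delta>0$ such that, if
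$$B_1\cap\{x_2\le-\delta\}\subset\{w^+=0\}\subset\{x_2\le\delta\},$$
then the free boundary in $B_{1/2}$ is a $C^{1,\sigma}$ graph. The numbers $\delta,\sigma$ and the bound on its norm depend only on bounds for $\operatorname{Lip}(w)$ and $\|f\|_\infty$.

**(Q3)** ([11].) Let $V\not\equiv0$ be a $C^1$ weak solution of $\Delta V=\mathbf b\cdot\nabla V+cV$ in a disc about $0\in\mathbb C$, with bounded coefficients and $V(0)=0$. Then there are $n\ge1$ and $C\neq0$ such that $V-\operatorname{Re}(C\tau^n)$ is $o(|\tau|^n)$ and its gradient is $o(|\tau|^{n-1})$.

**(Q4)** ([13] and [12].) Let $w\not\equiv0$ be a bounded weak solution of $\Delta w=Vw$ in a ball about $0\in\mathbb R^3$, with $V\in L^s$ for some $s>3/2$. By [13], $w$ does not vanish to infinite order at $0$. By [12], it follows that $w=\Pi+o(|x|^n)$ for a nonzero homogeneous harmonic polynomial $\Pi$ of some degree $n$.
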